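# Sharp decay rates for the fast diffusion equation without uniform convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** This note gives a short proof of the theorem of Bonforte, Dolbeault, Grillo and Vázquez on the optimal rate of convergence to Barenblatt profiles, in every dimension and for every noncritical exponent $m<1$. Sobolev's inequality at a fixed time replaces the parabolic estimates for the relative error. The best Hardy–Poincaré constant is found by completing a square, without computing any spectrum.

## Introduction

The fast diffusion equation $\partial_\tau u=\nabla\cdot(u^{m-1}\nabla u)$, with $m<1$, is posed here on $\mathbb R^d$, $d\ge1$. In self-similar variables it becomes

$$
\frac{\partial v}{\partial t}=\nabla\cdot\Big[v\,\nabla\Big(\frac{v^{m-1}-V_D^{m-1}}{m-1}\Big)\Big],\qquad v(0,\cdot)=v_0. \tag{1}
$$

The *generalized Barenblatt profiles*

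$$
V_D(x):=(D+|x|^2)^\alpha,\qquad \alpha:=\frac1{m-1}<0,\quad D>0,
$$

are stationary solutions. The distance to $V_D$ is measured by the *relative entropy* and the *relative Fisher information*,

$$
\mathcal E[v]:=\alpha\int\Big[\frac{v^m-V_D^m}m-V_D^{m-1}(v-V_D)\Big]dx,\qquad
\mathcal I[v]:=\alpha^2\int v\,\big|\nabla(v^{m-1}-V_D^{m-1})\big|^2dx,
$$

where $(v^m-V_D^m)/m$ means $\log(v/V_D)$ if $m=0$. The optimal decay rate of $\mathcal E$ was determined in [1], and our purpose is to obtain that result by more elementary means.

The relevant parameter is

$$
\kappa:=1-\frac d2-\alpha .
$$

It is positive if $d=1,2$. If $d\ge3$, it has the sign of $m-m_*$, where $m_*:=(d-4)/(d-2)$. The difference of two distinct profiles is integrable exactly when $\kappa>0$. As in [1, Theorem 1], the critical case $\kappa=0$ is excluded.

## Main results

The assumptions are those of [1].

**(H1)** $V_{D_0}\le v_0\le V_{D_1}$ for some $D_0>D_1>0$.

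**(H2)** If $\kappa<0$, then $v_0-V_D\in L^1(\mathbb R^d)$ for some $D\in[D_1,D_0]$.

If $\kappa>0$, the parameter $D\in[D_1,D_0]$ is fixed by $\int(v_0-V_D)\,dx=0$.

Only the following basic facts about the Cauchy problem are used; see [2], [3] and [4, Section 2 and Appendix B]. The solution belongs to $C([0,\infty);L^1_{\rm loc})$ and stays between $V_{D_0}$ and $V_{D_1}$. It is smooth for $t>0$, and up to $t=0$ if $v_0$ is smooth.

Define

$$
\Lambda:=\min\{\lambda_0,\lambda_1\},\qquad \lambda_0:=\kappa^2-(\kappa-2)_+^2,\qquad \lambda_1:=\kappa^2-(\kappa-1)_+^2+d-1 .
$$

This is the constant $\Lambda_{\alpha,d}$ of [1]. For $d\ge2$,

$$
\Lambda=\begin{cases}\frac14(d-2+2\alpha)^2&\text{if }-\frac{d+2}2\le\alpha<0,\\[2pt] -4\alpha-2d&\text{if }-d\le\alpha<-\frac{d+2}2,\\[2pt] -2\alpha&\text{if }\alpha<-d.\end{cases}
$$

For $d=1$, it equals $(\alpha-\frac12)^2$ if $\alpha\ge-\frac12$, and $-2\alpha$ otherwise.

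**Theorem 1.** *Let $m<1$, $\kappa\ne0$, and assume (H1)–(H2). Then*

$$
\mathcal E[v(t)]\le C\,e^{-2\Lambda t}\qquad\forall\,t\ge0,
$$

*where $C$ depends only on $m,d,D_0,D_1,D$ and $\mathcal E[v_0]$. The rate $\Lambda$ is sharp, and it is the best constant in Theorem 2.*

Sharpness has the same meaning as in [1]. It is stated precisely in the last section.

Replacing $v$ by $D^{-\alpha}v(t,\sqrt D\,x)$ preserves (1) and multiplies $\mathcal E$ and $\mathcal I$ by the same constant. We therefore take $D=1$ and write

$$
\rho:=1+|x|^2,\quad V:=\rho^\alpha,\quad d\mu:=\rho^{\alpha-1}dx,\qquad
\|f\|^2:=\int f^2\,d\mu,\quad [f]^2:=\int\rho\,|\nabla f|^2\,d\mu .
$$

Let $H$ be the space of all $f\in H^1_{\rm loc}$ with $\|f\|+[f]<\infty$. For $R\ge1$, the cut-off $\chi_R:=\min\{1,(2-|x|/R)_+\}$ satisfies

$$
\rho\,|\nabla\chi_R|^2\le5\cdot\mathbf 1_{\{R<|x|<2R\}}, \tag{2}
$$

so $C_c^\infty$ is dense in $H$. If $\kappa>0$, the measure $\mu$ is finite and $\bar f$ denotes the $\mu$-average of $f$. If $\kappa<0$, we set $\bar f:=0$.

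**Theorem 2 (Hardy–Poincaré inequality).** *If $\alpha<0$ and $\kappa\ne0$, then*

$$
\Lambda\,\|f-\bar f\|^2\le[f]^2\qquad\forall\,f\in H,
$$

*and the constant $\Lambda>0$ is optimal.*

The link between the two theorems is a nonlinear inequality in which time plays no role.

**Proposition 3.** *Let $\kappa\neq0$ and $\theta:=2/(d+1-\alpha)$. Let $v$ be a smooth function with $V_{D_0}\le v\le V_{D_1}$ and $\mathcal E[v]<\infty$, such that $\int(v-V)\,dx=0$ if $\kappa>0$. Then, for some $K=K(m,d,D_0,D_1)$,*

$$
2\Lambda\,\mathcal E[v]\le\big(1+K\,\mathcal E[v]^{\theta/2}\big)^2\,\mathcal I[v]. \tag{3}
$$

## A short account of earlier work

For $m\ge(d-1)/d$, M. Del Pino and J. Dolbeault [5] derived the optimal rate from sharp Gagliardo–Nirenberg inequalities. The relative entropy method for all $m<1$, which we follow, is due to A. Blanchet, M. Bonforte, J. Dolbeault, G. Grillo and J. L. Vázquez [4, 6].

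In [1], the nonlinear functionals are compared with their linearizations through $\|v/V-1\|_\infty$. One must first show that this norm tends to zero, and then bound it by a power of the entropy. These steps rest on uniform regularity estimates, a convergence theorem without rate, and interpolation, taken from [4, 7]. Uniform convergence of the relative error is also the key step in the later treatments [8, 9].

Proposition 3 makes these steps unnecessary. It applies from the initial time on, with no smallness condition. Its proof uses a Kirchhoff-type substitution to gather all errors into one quartic integral, which Sobolev's inequality controls. A quartic remainder of this kind already appears in the study of the critical case by Bonforte, Grillo and Vázquez [7].

The constant $\Lambda$ is obtained in [1] from the hypergeometric spectral analysis of J. Denzler and R. J. McCann [10], a unitary equivalence and Persson's theorem. For $\kappa>0$, B. Huguet [11] gave another proof, based on the semigroup and on integrated $\Gamma_2$ identities adapted to the ranges of $\alpha$.

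The proof below uses one first-order identity on the half-line, for both signs of $\kappa$ and all $d$. Its ingredients are classical. The identity is Picone's, and expansions of squares were applied to these weights in [4, 6, 12]. The separation of the radial part is used in [4, 13]. The test functions for optimality are those of [11, 13].

## Relative entropy and Fisher information

In this section we deduce Proposition 3 and the decay estimate from Theorem 2. Set

$$
f:=v^{m-1}-\rho,\qquad z:=f/\rho,\qquad\text{so that}\quad v=(\rho+f)^\alpha=V\,(1+z)^\alpha .
$$

The entropy density is $\mathsf e:=\alpha^2\int_0^f s\,(\rho+s)^{\alpha-1}ds$, also when $m=0$. Hence

$$
2\,\mathcal E[v]=\alpha^2\|fA(z)\|^2,\qquad
\mathcal I[v]=\alpha^2\!\int(1+z)^\alpha\rho\,|\nabla f|^2d\mu,\qquad
(v-V)\,dx=\alpha fB(z)\,d\mu, \tag{4}
$$

where

$$
A(z):=\Big(2\int_0^1s\,(1+sz)^{\alpha-1}ds\Big)^{1/2},\qquad B(z):=\int_0^1(1+sz)^{\alpha-1}ds .
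$$

The functions $A$ and $B$ are smooth and positive on $(-1,\infty)$, and $A(0)=B(0)=1$.

**Proof of Proposition 3.** We may assume $\mathcal I[v]<\infty$. Constants $C$ depend only on $m,d,D_0,D_1$. The bounds on $v$ give

$$
D_1-1\le f\le D_0-1,\qquad D_1\le1+z\le D_0 .
$$

By (4), $\mathcal E[v]$ is comparable to $\|f\|^2$ and $\mathcal I[v]$ is comparable to $[f]^2$. In particular $f\in H$.

*Step 1. Linearization.* Let

$$
g:=\rho\,G(z),\qquad G(z):=\int_0^z(1+s)^{\alpha/2}ds .
$$

Then

$$
\nabla g=(1+z)^{\alpha/2}\,\nabla f+2x\,\big(G(z)-zG'(z)\big).
$$

Since $G(z)=z+O(z^2)$ and $\rho z^2=fz$, Taylor's formula gives

$$
|g-fA(z)|+|g-fB(z)|+\rho\,|G(z)-zG'(z)|\le C\,fz .
$$

We combine this with (4), with $|x|\le\rho^{1/2}$, and with the mass condition, which reads $\overline{fB(z)}=0$. The result is

$$
\sqrt{2\mathcal E[v]}\le|\alpha|\,\|g\|+C\|fz\|,\qquad \|\bar g\|\le C\|fz\|,\qquad |\alpha|\,[g]\le\sqrt{\mathcal I[v]}+C\|fz\| .
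$$

Theorem 2, applied to $g\in H$, now yields

$$
\sqrt{2\Lambda\,\mathcal E[v]}\le\sqrt{\mathcal I[v]}+C\,\|fz\| . \tag{5}
$$

This step uses only the finiteness of $\mathcal E$ and $\mathcal I$, the mass condition, and the fact that $1+z$ stays in a compact subset of $(0,\infty)$.

*Step 2. The remainder.* The mass condition also gives $\int f^2B(z)\,d\mu=\int f\,(f-\bar f)\,B(z)\,d\mu$. By the Cauchy–Schwarz inequality and Theorem 2,

$$
\|f\|\le C\|f-\bar f\|\le C\,[f].
$$

Thus $\varphi:=f\rho^{(\alpha-1)/2}$ satisfies, in the unweighted norms of $\mathbb R^d$,

$$
\|\varphi\|_{L^2}=\|f\|\le C\,[f],\qquad \|\nabla\varphi\|_{L^2}\le[f]+(1-\alpha)\|f\|\le C\,[f].
$$

Since $f$ is bounded, $\theta<1$ and $\theta(1-\alpha)<2$, we have $|z|=|f|/\rho\le C|\varphi|^\theta$. Since also $\theta<2/d$, the space $H^1(\mathbb R^d)$ embeds in $L^{2/(1-\theta)}(\mathbb R^d)$. By Hölder's inequality,

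$$
\|fz\|^2\le C\int|\varphi|^{2+2\theta}dx\le C\,\|\varphi\|_{L^2}^{2\theta}\,\|\varphi\|^2_{L^{2/(1-\theta)}}\le C\,\|f\|^{2\theta}[f]^2\le C\,\mathcal E[v]^\theta\,\mathcal I[v].
$$

Inserting this in (5) proves (3). ∎

**Proof of the decay estimate in Theorem 1.** Write $E(t):=\mathcal E[v(t)]$ and $I(t):=\mathcal I[v(t)]$. We use the usual balance laws, which are justified in the Appendix:

$$
E(t)+\int_0^tI\,ds=E(0)<\infty,\qquad\text{and}\qquad\int(v(t)-V)\,dx=0\ \text{ if }\kappa>0. \tag{6}
$$

Let

$$
\Phi(E):=\int_0^E\frac{(1+Ks^{\theta/2})^2-1}{s}\,ds,
$$

which is finite and nonnegative. As long as $E>0$, (3) and (6) give, for almost every $t$,

$$
\frac d{dt}\big(\log E+\Phi(E)\big)=-\big(1+KE^{\theta/2}\big)^2\,\frac IE\le-2\Lambda .
$$

If $E$ reaches zero, it stays there. Therefore

$$
E(t)\le E(0)\,e^{\Phi(E(0))}\,e^{-2\Lambda t}\qquad\forall\,t\ge0 .\qquad∎
$$

## Supersolutions. The Hardy–Poincaré inequality

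We now prove Theorem 2. With $r=|x|$ and $W:=\rho^\alpha r^{d-1}$, the radial part of the operator $\mathcal L:=-\rho^{1-\alpha}\,\nabla\cdot(\rho^\alpha\nabla\,\cdot\,)$ is

$$
L\psi:=-\frac\rho W\,(W\psi')'=-\rho\Big(\psi''+\frac{d-1}r\,\psi'\Big)-2\alpha r\,\psi' .
$$

For smooth functions $h$ and $\psi$ on $[0,\infty)$, expanding the square shows that

$$
W h'^2=W\Big(h'-\frac{\psi'}\psi\,h\Big)^2+\Big(W\,\frac{\psi'}\psi\,h^2\Big)'+\frac{L\psi}\psi\,h^2\,\frac W\rho .
$$

A simple zero of $\psi$ creates no singularity if $h$ also vanishes there. Provided $W\psi'h^2/\psi$ tends to zero at $0$ and at $\infty$, we obtain

$$
\int_0^\infty h'^2\,W\,dr\ge\int_0^\infty\frac{L\psi}\psi\,h^2\,\frac W\rho\,dr . \tag{7}
$$

By density, it is enough to consider $f\in C_c^\infty$. Write $f=f_0+f_1$, where $f_0(r)$ is the average of $f$ on the sphere of radius $r$. For $d=1$, these are the even and odd parts of $f$. For every constant $c$,

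$$
\|f-c\|^2=\|f_0-c\|^2+\|f_1\|^2,\qquad [f]^2=[f_0]^2+[f_1]^2 . \tag{8}
$$

*The nonradial part.* Take $s:=\min\{\kappa,1\}$, so that $\lambda_1=s(2\kappa-s)+d-1$. For $\psi:=r\rho^{(s-1)/2}$, differentiation gives

$$
\frac{L\psi}\psi+(d-1)\,\frac\rho{r^2}=\lambda_1+\frac{(1-s)(3-s-2\alpha)}\rho\ge\lambda_1 .
$$

The function $f_1$ has compact support and vanishes at the origin, so (7) applies on each ray. For the angular derivatives we use the Poincaré inequality on $S^{d-1}$, whose constant is $d-1$; nothing is needed if $d=1$. Adding the two contributions gives

$$
[f_1]^2\ge\int\Big(\frac{L\psi}\psi+(d-1)\,\frac\rho{r^2}\Big)f_1^2\,d\mu\ge\lambda_1\|f_1\|^2 .
$$

*The radial part.* Now take $s:=\min\{\kappa,2\}$, so that $\lambda_0=s(2\kappa-s)>0$. Differentiation gives

$$
L\rho^{s/2}=\lambda_0\Big(1-\frac{\rho_0}\rho\Big)\rho^{s/2},\qquad \rho_0:=\frac{2-2\alpha-s}{2\kappa-s}=1+\frac d{2\kappa-s}.
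$$

If $\kappa<0$, then $\rho_0<0$, and we choose $\psi:=\rho^{s/2}$ and $c:=0$.

If $\kappa>0$, then $\rho_0=1+r_0^2$ for some $r_0>0$, and we choose $\psi:=\rho^{s/2}-\rho_0^{s/2}$ and $c:=f_0(r_0)$. Since $0<s\le2$, the function

$$
L\psi-\lambda_0\psi=\lambda_0\,\rho_0\,\big(\rho_0^{s/2-1}-\rho^{s/2-1}\big)
$$

vanishes or has the sign of $\psi$.

In both cases $L\psi/\psi\ge\lambda_0$. Apply (7) to $h=f_0-c$. The boundary term vanishes at the origin because $\psi'(0)=0$. For large $r$, it is zero if $\kappa<0$ and $O(r^{-2\kappa})$ if $\kappa>0$. Hence $[f_0]^2\ge\lambda_0\|f_0-c\|^2$, and (8) gives

$$
[f]^2\ge\Lambda\|f-c\|^2\ge\Lambda\|f-\bar f\|^2 .
$$

*Optimality.* For $s<\kappa$, the function $f=\rho^{s/2}$ belongs to $H$ and satisfies $[f]^2\le s^2\|f\|^2$. As $s\uparrow\kappa$, $\|f\|$ tends to infinity while $\bar f$ stays bounded. So the best constant is at most $\kappa^2$. In particular, it is at most $\lambda_0$ if $\kappa\le2$, and at most $\lambda_1$ if $\kappa\le1$.

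If $\kappa>2$, then $\rho-\rho_0\in H$ is an eigenfunction of $\mathcal L$ with eigenvalue $\lambda_0$. If $\kappa>1$, then $x_1\in H$ is an eigenfunction with eigenvalue $-2\alpha=\lambda_1$. By density, each eigenvalue equation can be tested against $1$ and against the eigenfunction itself. These functions therefore have mean zero and Rayleigh quotients $\lambda_0$ and $\lambda_1$. In all cases the best constant is at most $\min\{\lambda_0,\lambda_1\}$. ∎

## Sharpness of the rate

For $\delta>0$, let $\mathcal S_\delta$ be the set of smooth functions $v$ such that $\|v/V-1\|_\infty\le\delta$, $0<\mathcal E[v]<\infty$, and $v-V$ is integrable, with zero integral if $\kappa>0$. Sharpness in the sense of [1] consists of the two assertions below. We keep the factor $2$ of Theorem 1, which is omitted in the closing section of [1].

**Proposition 4.** *We have*

$$
\lim_{\delta\to0}\ \inf_{v\in\mathcal S_\delta}\frac{\mathcal I[v]}{\mathcal E[v]}=2\Lambda .
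$$

*Moreover, for any $\lambda>\Lambda$ and $\delta>0$, there is a datum $v_0\in\mathcal S_\delta$ satisfying (H1)–(H2) such that $\mathcal E[v(t)]>\mathcal E[v_0]\,e^{-2\lambda t}$ for some $t>0$.*

**Proof.** On $\mathcal S_\delta$ with $\delta\le\frac12$, the function $1+z=(v/V)^{m-1}$ stays in a fixed compact subset of $(0,\infty)$, and $|z|\le C\delta$. So (5) gives

$$
\sqrt{2\Lambda\,\mathcal E}\le\sqrt{\mathcal I}+C\delta\sqrt{\mathcal E},
$$

and the limit is at least $2\Lambda$.

Let $\lambda>\Lambda$. By optimality in Theorem 2 and density, there is $\eta\in C_c^\infty$ with $\bar\eta=0$ and $[\eta]^2<\lambda\|\eta\|^2$. Here the mean is adjusted by a small multiple of a fixed bump function. For small $\varepsilon>0$, the function

$$
v_0:=V\,(1+\varepsilon\alpha\,\eta/\rho)
$$

belongs to $\mathcal S_\delta$ and satisfies (H1)–(H2). The corresponding $f$ vanishes outside the support of $\eta$ and equals $\varepsilon\eta+O(\varepsilon^2)$ in $C^1$. By (4),

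$$
\lim_{\varepsilon\to0}\frac{\mathcal I[v_0]}{\mathcal E[v_0]}=\frac{2\,[\eta]^2}{\|\eta\|^2}<2\lambda .
$$

This proves the first assertion.

Fix $\varepsilon$ so small that $\mathcal I[v_0]<2\lambda\,\mathcal E[v_0]$, and $R$ so large that $\eta$ is supported in $\{|x|<R\}$. The localized entropy $E_R(t):=\int\mathsf e\,\chi_R^2\,dx$ is at most $E(t)$. It satisfies $E_R(0)=E(0)$ and, by (9) below, $E_R'(0)=-I(0)>-2\lambda E(0)$. Hence $E(t)>E(0)\,e^{-2\lambda t}$ for small $t>0$. ∎

## Appendix. The balance laws

The identities (6) are known [4]. We include a cut-off proof which is valid for all $m<1$.

Since $f$ is bounded, (4) gives $\mathsf e\le C|v-V|\le C$. In particular $E(0)<\infty$. Set

$$
E_R:=\int\mathsf e\,\chi_R^2\,dx,\qquad I_R:=\alpha^2\int v\,|\nabla f|^2\chi_R^2\,dx,\qquad T_R:=\int_{R<|x|<2R}\mathsf e\,dx\le E_{2R}.
$$

We have $\partial_tv=\alpha\nabla\cdot(v\nabla f)$ and $\partial_t\mathsf e=\alpha f\,\partial_tv$. Integrating by parts, and using (2) and $vf^2/\rho\le C\mathsf e$, we get

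$$
|E_R'+I_R|=2\alpha^2\Big|\int v\,f\,\chi_R\,\nabla f\cdot\nabla\chi_R\,dx\Big|\le C\sqrt{I_R\,T_R}. \tag{9}
$$

As $E_R$ is continuous at $t=0$, it follows that

$$
E_R(t)+\frac12\int_0^tI_R\,ds\le E(0)+C\int_0^tE_{2R}\,ds . \tag{10}
$$

Iterating $n$ times and using $E_R\le CR^d$ gives

$$
E_R(t)\le E(0)\,e^{Ct}+C\,(2^nR)^d\,\frac{(Ct)^n}{n!}.
$$

Letting $n\to\infty$ and then $R\to\infty$, we find $E(t)\le E(0)\,e^{Ct}$. By (10), $I$ is then integrable on bounded time intervals. Dominated convergence gives $\int_0^tT_R\,ds\to0$, so integrating (9) and letting $R\to\infty$ proves the entropy identity.

Finally, let $\kappa>0$. Then $|v-V|\le C\rho^{\alpha-1}$ is integrable, and (2) gives

$$
\Big|\frac d{dt}\int(v-V)\,\chi_R\,dx\Big|=\Big|\alpha\int v\,\nabla f\cdot\nabla\chi_R\,dx\Big|\le C\sqrt{I(t)\;\mu(\{|x|>R\})}.
$$

Integrating in time and letting $R\to\infty$ shows that the relative mass is conserved. This proves (6) and completes the proof of Theorem 1. ∎
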